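\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IS}{\mathbb S}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title[Non-meager sets of continuity]{Non-meager sets of continuity for all arities at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the consistency of the following statement: for every sequence of functions $f_n:\IR^n\to\IR$ there is one nowhere meager set on which each $f_n$ is covered, off the diagonals, by $n!$ continuous functions. The statement is equiconsistent with an $\w_1$-Erd\H os cardinal, and its strength stays the same if the set is only required to be uncountable. This settles the simultaneous version, for category, of a question of Shelah.
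\end{abstract}

\maketitle

\section{Introduction}
We study non-meager sets on which \emph{arbitrary} relations and functions become simple. For a space $X$, let $X^{(n)}\subset X^n$ be the subspace of injective $n$-tuples. A set $A\subset X$ is {\em free} for a relation $R\subset X^n$ if $A^{(n)}\cap R=\emptyset$. A function $f:X^n\to Y$ is {\em covered on $A$} by functions $g_1,\dots,g_k:A^{(n)}\to Y$ if $f(x)\in\{g_1(x),\dots,g_k(x)\}$ for all $x\in A^{(n)}$.

Banakh and Zdomskyy \cite{BZ} found a nowhere meager free set for each meager binary relation on a Polish space. Medini, Repov\v s and Zdomskyy \cite{MRZ} did the same for countably many meager relations of any arities. When nothing is assumed about a relation, the natural substitute for freeness is continuity of its characteristic function. Consistently, every function $\IR\to\IR$ is continuous on an uncountable set \cite{ARS}, and even on a non-meager one \cite{Sh473}. Rabus and Shelah \cite{RS} proved it consistent that every function $\IR^2\to\IR$ is covered on an uncountable set by two continuous functions. In the introduction of \cite{Sh473}, Shelah asked for such a covering on a non-meager set, for two variables, for $n$ variables, and for all $n$ simultaneously. We prove the consistency of the last and strongest version and determine its exact strength. As in \cite{RS}, the diagonals are left out; the function $1/|x-y|$ shows that they must be.

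\begin{theorem}\label{main}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item There is an $\w_1$-Erd\H os cardinal.
\item For every perfect Polish space $X$, Polish space $Y$ and function $f:\bigcup_{n\ge1}X^n\to Y$ there are a dense Luzin set $A=\{x_\alpha:\alpha<\w_1\}\subset X$ and a continuous function $g:\bigcup_{n\ge1}A^{(n)}\to Y$ which agrees with $f$ at all tuples $(x_{\alpha_1},\dots,x_{\alpha_n})$ with $\alpha_1<\dots<\alpha_n$.
\item For every sequence of functions $f_n:\IR^n\to\IR$, $n\ge1$, there is a nowhere meager set $A\subset\IR$ on which each $f_n$ is covered by $n!$ continuous functions.
\item Statement {\rm(3)} holds with ``uncountable'' in place of ``nowhere meager''.
\end{enumerate}
More precisely, $(2)\Rightarrow(3)\Rightarrow(4)$ in ZFC; if $\kappa$ is $\w_1$-Erd\H os, then {\rm(2)} holds in a cardinal preserving extension with $\cc=\kappa$; and {\rm(4)} implies that {\rm(1)} holds in an inner model.
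\end{theorem}

The terms used here have the following meaning.
\begin{itemize}
\item A set $A\subset X$ is {\em nowhere meager} if it is non-meager in each non-empty open set.
\item It is a {\em dense Luzin set} if it has uncountable intersection with each non-empty open set and countable intersection with each meager set. Such a set is nowhere meager.
\item The {\em $\w_1$-Erd\H os cardinal} is the least $\kappa$ such that every coloring $[\kappa]^{<\w}\to2$ has an uncountable set on which the color depends only on the size of the argument. It is inaccessible.
\end{itemize}

Theorem~\ref{main} is proved in Section~\ref{pf}. There we also derive a free set theorem for relations that need not have the Baire property. By a {\em section} of $R\subset X^n$ we mean a subset of $X$ obtained by fixing all coordinates but one.

\begin{corollary}\label{free}
Assume statement {\rm(2)}. Let $R_k\subset X^{n_k}$, $k\in\w$, be relations on a perfect Polish space. Suppose that for each $k$ either all sections of $R_k$ are meager, or all its sections in some fixed coordinate are nowhere dense. Then some dense Luzin set is free for all $R_k$.
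\end{corollary}

The following form of Sierpi\'nski's coloring shows that the number $n!$ cannot be lowered.

\begin{example}\label{sierp}
Fix a well-order $\prec$ of $\IR$. For $x\in\IR^{(n)}$ let $j_n(x)\in\{1,\dots,n!\}$ be the number of the permutation that puts $x$ in $\prec$-increasing order. On no uncountable set is $j_n$ covered by fewer than $n!$ continuous functions.
\end{example}

\begin{proof}
An uncountable set contains a set $B$ of $\prec$-type $\w_1$ all of whose non-empty open subsets are uncountable. Points of $n$ disjoint non-empty open subsets of $B$ can be chosen in any $\prec$-order. So $j_n$ takes each value on a dense subset of $B^{(n)}$. If continuous functions $g_1,\dots,g_k$ cover $j_n$ on $B$, then for each value $j$ the closed set $\bigcup_i g_i^{-1}(j)$ is all of $B^{(n)}$. Hence $k\ge n!$.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, statement (4) implies that $0^\sharp$ exists, whereas the results for one and two variables in \cite{Sh473,RS} use no large cardinals. We make no claim about the strength of the problem for a single $n$, and we do not treat the measure version of Shelah's question.

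Several ingredients of the proof are borrowed. The poset $Q(z)$ below is a many-variable version of the forcing in \cite[Lemma~1.3]{Sh473}. Iterations with partial memory and coherent systems of submodels come from \cite{Sh288,RS}. The property in Lemma~\ref{regular} is that of the semi-Cohen algebras of \cite{BJZ}. The main new step is to combine these so that the values of a function, in all arities at once, become fixed Borel functions of a single array of Cohen reals. The lower bound rests on a core model theorem, quoted from \cite{Mi}.
\end{remark}

\section{Some auxiliary results}

Stronger forcing conditions are smaller. For a tuple $x=(x^0,\dots,x^{n-1})$ of sequences, $x\uhr m$ is the tuple of their restrictions to $m$, and $x|v$ is the subtuple indexed by $v\subset n$.

An {\em array} on an ordinal $\delta\le\w_1$ is a family $z$ of reals $x_\alpha\in2^\w$, $\alpha<\delta$, and $c_u\in\w^\w$, where $u$ runs over the non-empty finite subsets of $\delta$. We write $x_u$ for the tuple $(x_\alpha)_{\alpha\in u}$ with indices in increasing order. An array $z$ on $\w_1$ splits into the array $z\uhr\delta$ on $\delta$ and the {\em tail} $z^\delta$, formed by the remaining entries. Let $\IC^\delta$ be the finite support product of Cohen posets that adds the entries of $z^\delta$. A condition $e\in\IC^\delta$ prescribes initial segments $e(\alpha)\subset x_\alpha$ and $e(u)\subset c_u$ for finitely many indices.

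A {\em triple} $t=(m,\varphi,y)$ consists of a number $m\in\w$, a finite partial function $y$ from $\w_1$ to $2$, and a function $\varphi$ assigning a string $\varphi(\sigma)\in\w^{<\w}$ to each non-empty injective sequence $\sigma$ of elements of $2^m$. We put $\varphi(\sigma)=\emptyset$ for non-injective $\sigma$, and $Y_t=y^{-1}(1)$. Triples are ordered by
$$(m',\varphi',y')\le(m,\varphi,y)\iff m'\ge m,\ \ y'\supset y,\ \text{ and }\ \varphi'(\sigma)\supset\varphi(\sigma\uhr m)\text{ for all }\sigma.$$
The {\em lift} of $t$ to a level $m'\ge m$ is the triple $(m',\ \sigma\mapsto\varphi(\sigma\uhr m),\ y)$. For an array $z$ on $\delta$, let $Q(z)$ be the poset of triples $t$ with $\dom y\subset\delta$ such that the strings $x_\alpha\uhr m$, $\alpha\in Y_t$, are pairwise distinct and
$$\varphi(x_u\uhr m)\subset c_u\quad\text{for all non-empty }u\subset Y_t.$$
This poset is closed under lifts. A generic filter $H\subset Q(z)$ defines
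$$Y_H=\bigcup_{t\in H}Y_t,\qquad A_H=\{x_\alpha:\alpha\in Y_H\},\qquad \Phi(x)=\bigcup_{(m,\varphi,y)\in H}\varphi(x\uhr m).$$

\begin{lemma}\label{phi}
Let $z\in W$ be an array on $\w_1$ which is $\IC^0$-generic over a model $W_0\subset W$, and let $H$ be $Q(z)$-generic over $W$. Then $\Phi$ is a continuous map from $\bigcup_n(2^\w)^{(n)}$ to $\w^\w$, and $\Phi(x_u)=c_u$ for all non-empty finite $u\subset Y_H$. For every $x\in A_H^{(n)}$ the point
$$\hat x=\big(x,\ (\Phi(x|v))_{\emptyset\ne v\subset n}\big)$$
is Cohen generic over $W_0$.
\end{lemma}

\begin{proof}
In a condition $t$, each injective $\sigma$ equals $x_u\uhr m$ for at most one $u\subset Y_t$. We can lengthen $\varphi(\sigma)$ along $c_u$ if there is such a $u$, and arbitrarily otherwise. So for each $k$ it is dense to have $m\ge k$ and $|\varphi(\sigma)|\ge k$ for all injective $\sigma$. This gives the first assertion.

Suppose that $Y_t$ contains the indices of all entries of $x$. If the indices in $x|v$ do not increase, then $(x|v)\uhr m$ is not of the form $x_u\uhr m$ with $u\subset Y_t$. The values of $\varphi$ at these distinct sequences can be extended freely, so the corresponding reals $\Phi(x|v)$ are mutually Cohen generic over $W$. The other coordinates of $\hat x$ are distinct entries of $z$. Now apply the product lemma.
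\end{proof}

\begin{lemma}\label{reduce}
Let an array $z\uhr\delta$ on $\delta<\w_1$ be given, and let $e\in\IC^\delta$ force that a triple $t$ belongs to $Q(z)$. Then there are $t^*\in Q(z\uhr\delta)$ and strings $s_\beta$, $\beta\in Y_t\setminus\delta$, with the following property. For every $t'\le t^*$ in $Q(z\uhr\delta)$ there are $e'\le e$ and $t''\le t,t'$ such that $e'$ forces $t''\in Q(z)$. Given $\beta\in Y_t\setminus\delta$ and a string $s\supset s_\beta$, we may also require $s\subset e'(\beta)$.
\end{lemma}

\begin{proof}
Write $t=(m,\varphi,y)$. Extending $e$, we may assume that $e(u)$ is defined for all $u\subset Y_t$ with $u\not\subset\delta$, and that the strings $s_\beta=e(\beta)$, $\beta\in Y_t\setminus\delta$, have a common length $m_1\ge m$. For $\alpha\in Y_t\cap\delta$ put $s_\alpha=x_\alpha\uhr m_1$. The strings $s_\alpha$, $\alpha\in Y_t$, are pairwise distinct. Let $s_u=(s_\alpha)_{\alpha\in u}$.

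Obtain $t_1=(m_1,\varphi_1,y_1)$ from the lift of $t$ to level $m_1$ by two changes. Put $\varphi_1(s_u)=e(u)$ for $u\subset Y_t$ with $u\not\subset\delta$. Extend $y$ by the value $0$ to all further ordinals that occur in the indices of $e$. Since $e$ forces $t\in Q(z)$, we have $t_1\le t$. Let $t^*=(m_1,\varphi_1,y_1\uhr\delta)$. It belongs to $Q(z\uhr\delta)$.

Let $t'=(m',\varphi',y')\le t^*$ be in $Q(z\uhr\delta)$. For a sufficiently large $m''\ge m'$, extend each $s_\beta$, $\beta\in Y_t\setminus\delta$, to a string $s''_\beta\in2^{m''}$ different from all the strings $s''_\alpha=x_\alpha\uhr m''$, $\alpha\in Y_{t'}$. If $\beta$ and $s$ are prescribed, take $s''_\beta\supset s$. Let $t''=(m'',\varphi'',y'\cup y_1)$, where $\varphi''$ is the lift of $\varphi'$. Then $t''\le t',t_1$.

Define $e'$ by adding to $e$ the requirements $s''_\beta\subset x_\beta$ for $\beta\in Y_t\setminus\delta$, and $\varphi''(s''_u)\subset c_u$ for $u\subset Y_{t''}$ with $u\not\subset\delta$. These do not contradict $e$. Indeed, if $u\subset Y_{t''}$ and $e(u)$ is defined, then $u\subset Y_t$ by the choice of $y_1$, and so $\varphi''(s''_u)\supset\varphi_1(s_u)=e(u)$. By construction $e'$ forces $t''\in Q(z)$.
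\end{proof}

Next we describe the iterations that we use. An {\em iteration} of length $\lambda$ assigns to each $\xi<\lambda$ a {\em memory} $M_\xi\subset\xi$ and a name $\dot Q_\xi$. A set $a\subset\lambda$ is {\em closed} if $M_\xi\subset a$ for all $\xi\in a$; each memory is required to be closed. For closed $a$, the poset $P_a$ consists of the finite functions $p$ with $\dom p\subset a$ such that, for every $\xi\in\dom p$, the value $p(\xi)$ is a string or a triple and $p\uhr M_\xi$ forces $p(\xi)\in\dot Q_\xi$ in $P_{M_\xi}$. The order is coordinatewise, and $G_a$ denotes the generic filter on $P_a$. Each $\xi<\lambda$ is of one of two kinds.
\begin{itemize}
\item A {\em Cohen node}: $M_\xi=\emptyset$ and $\dot Q_\xi=2^{<\w}$.
\item An {\em interpolation node}: $|M_\xi|=\w_1$ and $\dot Q_\xi=Q(\dot z)$, where $\dot z$ is a $P_{M_\xi}$-name for an array on $\w_1$. The node comes with an increasing sequence $(\gamma^\xi_i)_{i<\w_1}$, cofinal in $\xi$, such that for every $i<\w_1$
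\begin{itemize}
\item[$(*)$] the entries of $\dot z\uhr i$ are $P_{M_\xi\cap\gamma^\xi_i}$-names, and the tail $\dot z^i$ is forced to be $\IC^i$-generic over $V[G_{M_\xi\cap\gamma^\xi_i}]$.
\end{itemize}
\end{itemize}
In particular, all successor ordinals are Cohen nodes.

Let $b\subset a$ be closed, $p\in P_a$, $q\in P_b$ and $q\le p\uhr b$. Then $q\cup p\uhr(a\setminus b)$ is a common extension of $p$ and $q$. This has the following usual consequences.
\begin{itemize}
\item $P_b$ is a regular suborder of $P_a$, with quotient $P_a/G_b=\{p\in P_a:p\uhr b\in G_b\}$.
\item If $M_\xi\subset b$ and $\xi\notin b$, then $P_{b\cup\{\xi\}}$ is dense in $P_b*\dot Q_\xi$.
\item ({\em Independence.}) For any closed $a$ and $d$, the quotient $P_{a\cup d}/G_{a\cap d}$ is equivalent to the product of $P_a/G_{a\cap d}$ and $P_d/G_{a\cap d}$.
\end{itemize}
Suppose that a poset adds a generic family for a product $\IC$ of Cohen posets. We say that a condition $p$ {\em allows} $e\in\IC$ if some extension of $p$ forces this family to extend $e$. For every $p$ there is an $e$ such that $p$ allows all extensions of $e$, since otherwise $p$ would force the family to miss a dense set.

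\begin{lemma}\label{regular}
Let $b\subset a$ be closed sets such that $b\cap\nu$ is bounded in $\nu$ for each interpolation node $\nu\in a\setminus b$. In $W=V[G_b]$, let $N\prec H(\chi)$ be a countable model, for large regular $\chi$, which contains $a,b,G_b$ and the iteration. Then $N\cap(P_a/G_b)$ is a regular suborder of $P_a/G_b$. In particular, all the posets $P_a$ are ccc.
\end{lemma}

\begin{proof}
The case $b=\emptyset$ implies that every maximal antichain of $P_a$ belonging to $N$ is contained in $N$, and so gives the last assertion. Treating this case first, we may assume that $\w_1^W=\w_1^V$.

Put $P^\gamma=P_{b\cup(a\cap\gamma)}/G_b$, and write $p|\gamma$ for the restriction of $p$ to $b\cup(a\cap\gamma)$. Call $p^*\in N\cap P^\gamma$ a {\em reduction} of $p\in P^\gamma$ if every $q\le p^*$ in $N\cap P^\gamma$ is compatible with $p$. We show by induction on $\gamma\in N$ that all conditions of $P^\gamma$ have reductions. The poset $P^0=G_b$ is trivial.

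Let $\gamma$ be a limit. Choose $\beta\in N\cap\gamma$ such that $\dom p$ misses the interval $[\beta,\sup(N\cap\gamma))$, and let $p^*$ be a reduction of $p|\beta$. Any $q\le p^*$ in $N\cap P^\gamma$ lies in $P^{\beta'}$ for some $\beta'\in N$ with $\beta\le\beta'<\gamma$. The condition $q|\beta$ is compatible with $p|\beta=p|\beta'$. Hence $q$ is compatible with $p|\beta'$, and therefore with $p$.

Let $\gamma=\nu+1$. If $\nu\notin a\setminus b$, then $P^\gamma=P^\nu$. If $\nu\in a\setminus b$ is a Cohen node, add $p(\nu)$ to a reduction of $p|\nu$. So let $\nu\in a\setminus b$ be an interpolation node with array $z$. We may assume that $t=p(\nu)$ is defined. Put $\delta=N\cap\w_1$ and $\zeta=\gamma^\nu_\delta$. By elementarity, both $N\cap\nu$ and $b\cap\nu$ are contained in $\zeta$. Thus
$$\big(b\cup(a\cap\zeta)\big)\cap M_\nu=M_\nu\cap\zeta.$$
Let $H$ be $P^\zeta$-generic over $W$. By $(*)$ and independence, $z\uhr\delta\in W[H]$, and $P^\nu/H$ forces $z^\delta$ to be $\IC^\delta$-generic over $W[H]$.

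Take such an $H$ containing $p|\zeta$. In $W[H]$ choose $e\in\IC^\delta$ all of whose extensions are allowed by $p|\nu$. Then $e$ forces $t\in Q(z)$, so Lemma~\ref{reduce} provides $t^*$ and strings $s_\beta$. Let $r\le p|\zeta$ be a condition in $H$ forcing that $e$, $t^*$ and the $s_\beta$ have all these properties. By the inductive hypothesis $r$ has a reduction $r^*\in N\cap P^\nu$. As $r^*$ is compatible with $r$, there is $p^*\in P^{\nu+1}$ with $p^*|\nu\le r^*$ and $p^*(\nu)=t^*$. Since $r^*,t^*\in N$, we can take $p^*\in N$.

Let $q\le p^*$ belong to $N\cap P^{\nu+1}$. Then $q|\nu$ lies in $P^\zeta$ and is compatible with $r$. Pass to a $P^\zeta$-generic filter containing both. There $t'=q(\nu)$ is a condition of $Q(z\uhr\delta)$ below $t^*$, so we get $e'$ and $t''$ as in Lemma~\ref{reduce}. Since $p|\nu$ allows $e'$, some common extension of $p|\nu$ and $q|\nu$ forces $z^\delta$ to extend $e'$. It therefore forces $t''\in\dot Q_\nu$. As $t''\le t,t'$, the conditions $p$ and $q$ are compatible.
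\end{proof}

\begin{lemma}\label{luzin}
Let $\nu$ be an interpolation node of an iteration of length $\lambda$, and let $H$ be the generic filter added at $\nu$. Then $A_H$ is a dense Luzin subset of $2^\w$ in $V[G_\lambda]$.
\end{lemma}

\begin{proof}
First we check that $A_H$ is uncountable in each basic open set $[s]$. Work in $V[G_\nu]$. Let $t=(m,\varphi,y)\in Q(z)$ and $i<\w_1$ with $\dom y\subset i$. After lifting $t$, we can find $s'\supset s$ in $2^m$ different from all $x_\alpha\uhr m$, $\alpha\in Y_t$. By $(*)$ there is $\beta\ge i$ such that $s'\subset x_\beta$ and $\varphi\big((x_v\uhr m)^\frown\langle s'\rangle\big)\subset c_{v\cup\{\beta\}}$ for all $v\subset Y_t$. So $\beta$ can be added to $Y_t$. The claim follows by density, the reals $x_\alpha$ being pairwise distinct.

Next, let $\dot D_k$, $k\in\w$, be $P_{\nu+1}$-names for dense subsets of $2^{<\w}$. Take a model $N$ containing them, as in Lemma~\ref{regular} for $b=\emptyset$ and $a=\nu+1$, and put $\delta=N\cap\w_1$. Fix $k$, and suppose that $p\in P_{\nu+1}$ and $\beta\in Y_{p(\nu)}\setminus\delta$. Let $p^*$ and $s_\beta$ be as in the last case of that proof. In $N$ find $q\le p^*$ and $s\supset s_\beta$ such that $q$ forces $s\in\dot D_k$. By the last sentence of Lemma~\ref{reduce}, the common extension of $p$ and $q$ can be chosen to force $s\subset x_\beta$. Consequently every $x_\beta$ with $\beta\in Y_H\setminus\delta$ meets all the sets $D_k$. So $A_H$ is Luzin in $V[G_{\nu+1}]$.

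Finally, apply Lemma~\ref{regular} with $b=\nu+1$ and $a=\lambda$. It shows that each real of $V[G_\lambda]$ lies in an extension of $V[G_{\nu+1}]$ by a countable poset. The old points of a meager set coded in such an extension are covered by an old meager set. Hence $A_H$ remains Luzin.
\end{proof}

The next proposition is the heart of the consistency proof. Names for reals are taken to be nice names, which are countable by the ccc.

\begin{proposition}\label{key}
Let $\kappa$ be $\w_1$-Erd\H os, and let an iteration of length $\kappa$ be given. Suppose that each non-empty finite set $w$ of successor ordinals below $\kappa$ is assigned an ordinal $\ell_w<\kappa$ and a $P_\kappa$-name $\tau_w$ for an element of $\w^\w$. Then there is $\nu<\kappa$ such that the first $\nu$ steps of the iteration can be continued by an interpolation node, with memory $M$, sequence $(\gamma_i)_{i<\w_1}$ and array $z$, which has the following properties. Here $w(u)=\{\gamma_i+1:i\in u\}$.
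\begin{enumerate}
\item[(a)] The entry $x_i$ is the Cohen real added at the node $\gamma_i+1$.
\item[(b)] $\ell_{w(u)}<\nu$, and $\tau_{w(u)}$ is a $P_M$-name, for all non-empty finite $u\subset\w_1$.
\item[(c)] It is forced that there are Borel functions $F_n$, coded in $V[G_{M\cap\gamma_0}]$, with
$$\tau_{w(u)}=F_n\big(x_u,(c_v)_{\emptyset\ne v\subset u}\big)\quad\text{for all }u\in[\w_1]^n.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an injection $h$ from $[\kappa]^{<\w}$ into the ordinals of the form $\eta+2<\kappa$. Let $\mathfrak A$ be the expansion of $(V_\kappa,\in)$ by a well-order, the iteration, $P_\kappa$, $h$, and the maps $w\mapsto\ell_w$ and $w\mapsto\tau_w$. We use Silver's theorem on remarkable indiscernibles; see \cite[\S2.1]{NS}. It gives a set $I\subset\kappa$ of order type $\w_1$, consisting of inaccessible cardinals, such that for each $\gamma\in I$ the set $I\setminus\gamma$ is indiscernible in $\mathfrak A$ over parameters from $\gamma$.

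Note that an ordinal $\beta$ definable from countable ordinals and members of $I\cap\gamma$, where $\gamma\in I$, is less than $\gamma$. Otherwise, by indiscernibility, a final segment of $I$ would lie below $\beta$. It would be homogeneous for the least coloring of $[\beta]^{<\w}$ without uncountable homogeneous sets, and such a coloring exists because $\beta<\kappa$.

Divide $I$ into consecutive blocks $J,J_0,J_1,\dots,J_i,\dots$ ($i<\w_1$), each of order type $\w$. For finite $u\subset\w_1$ let $N_u\prec\mathfrak A$ be the Skolem hull of $\w_1\cup J\cup\bigcup_{i\in u}J_i$. Put
$$a_u=N_u\cap\kappa,\qquad\gamma_i=\min J_i,\qquad M=\bigcup_ua_u,\qquad\nu=\sup_i\gamma_i.$$
For $|u|=|v|$, the order preserving bijection of the blocks induces an isomorphism $\pi_{uv}:N_u\to N_v$ which fixes $N_\emptyset$ pointwise. If $u'\subset u$ corresponds to $v'\subset v$, then $\pi_{uv}$ extends $\pi_{u'v'}$.

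Every element of $N_u$ of size at most $\w_1$ is a subset of $N_u$. Therefore $a_u$ is closed, $P_{a_u}=P_\kappa\cap N_u$, and $\tau_u:=\tau_{w(u)}$ is a $P_{a_u}$-name. The map $\pi_{uv}$ restricts to an isomorphism $P_{a_u}\to P_{a_v}$ carrying $\tau_u$ to $\tau_v$.

\begin{lemma}\label{system}
$N_u\cap N_v=N_{u\cap v}$ and $a_u\cap\gamma_i=a_{u\cap i}$.
\end{lemma}

\begin{proof}
Consider a Skolem term $t$ with countable ordinals as parameters, evaluated at increasing tuples from $I$. Call a coordinate {\em idle} if $t$ has the same value at two tuples that differ exactly in this coordinate. By indiscernibility, this then holds for all such pairs. If two tuples agree in all non-idle coordinates, then $t$ has the same value at them: both can be lowered to their coordinatewise minimum, one coordinate at a time from left to right.

Suppose that $t(\bar\alpha)=t'(\bar\beta)$, where $\bar\alpha$ and $\bar\beta$ come from the blocks generating $N_u$ and $N_v$, respectively. Let $i\in u\setminus v$. Since $\bar\beta$ avoids $J_i$, the entries of $\bar\alpha$ in $J_i$ can be spread out in $J_i$ and then moved one at a time, without destroying the equality. So their coordinates are idle. Replace all such entries by sufficiently late points of the nearest preceding block among $J$ and the $J_j$, $j\in u\cap v$. This shows that $t(\bar\alpha)\in N_{u\cap v}$.

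We have already noted that $a_{u\cap i}\subset\gamma_i$. Conversely, let $\xi\in a_u\cap\gamma_i$. By indiscernibility over $\gamma_i$, the blocks $J_j$ with $j\in u\setminus i$ can be replaced, in a definition of $\xi$, by blocks with indices above $\max u$. So $\xi\in N_{u'}$ for some $u'$ with $u\cap u'=u\cap i$, and the first equality applies.
\end{proof}

Thus $M$ is a closed subset of $\nu$ of size $\w_1$, $M\cap\gamma_i=\bigcup_{u\subset i}a_u$, and (b) holds. Also, $\gamma_i\in a_u$ if and only if $i\in u$. Define $x_i$ by (a). For $u\ne\emptyset$ consider the closed set
$$\partial u=w(u)\cup\bigcup_{v\subsetneq u}a_v\subset a_u.$$
The ordinal $h(\{\gamma_i:i\in u\})$ is a Cohen node in $a_u\setminus\partial u$, because each $\gamma_i$, $i\in u$, is definable from it.

\begin{lemma}\label{boundary}
If $\xi\in a_u\setminus\partial u$ is an interpolation node, then $\partial u\cap\xi$ is bounded in $\xi$.
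\end{lemma}

\begin{proof}
Otherwise $a_v\cap\xi$ is cofinal in $\xi$ for some $v\subsetneq u$. Choose distinct sets $u',u''$ of size $|u|$ such that the increasing bijections from $u$ onto them agree on $v$. The node $\xi'=\pi_{uu'}(\xi)$ has cofinality $\w_1$, so $N_{u'}\cap\xi'$ is cofinal in it. Hence $\xi'=\sup\pi_{uu'}[a_v\cap\xi]$. The same holds for $u''$, and the two maps agree on $a_v$. So $\xi'=\pi_{uu''}(\xi)$. By Lemma~\ref{system}, $\xi'\in a_{u'\cap u''}\subset\partial u'$. Thus $\xi\in\partial u$, a contradiction.
\end{proof}

We now define the reals $c_u$. Fix a countable $K\prec H(\chi)$ containing $\mathfrak A$ and $I$. For $n=\{0,\dots,n-1\}$ put $R_n=K\cap P_{a_n}$, and for $|u|=n$ put $R_u=\pi_{nu}[R_n]$. When $u\subset\w$ we have $\pi_{nu}\in K$, so $R_u=K\cap P_{a_u}$. It follows, for all $v\subset u$, that $R_v=R_u\cap P_{a_v}$ and that $p\uhr a_v\in R_v$ whenever $p\in R_u$. Moreover, $\tau_u$ mentions only conditions from $R_u$.

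Let $n\ge1$, and fix an enumeration $R_n=\{p_k:k\in\w\}$. Work in $V[G_{\partial n}]$. By the ccc, $K[G_{\partial n}]\cap V=K$. So Lemmas~\ref{regular} and~\ref{boundary} show that the countable poset
$$R=\{p\in R_n:p\uhr\partial n\in G_{\partial n}\}$$
is regular in $P_{a_n}/G_{\partial n}$. Construct conditions $r_s\in R$, $s\in\w^{<\w}$, such that $r_\emptyset$ is trivial and the $r_{s^\frown j}$, $j\in\w$, form a maximal antichain of $R$ below $r_s$. If $p_{|s|}\in R$, we require each $r_{s^\frown j}$ to be below $p_{|s|}$ or incompatible with it. To make the antichain infinite, first split $r_s$ by appending the strings $0^j1$ at the Cohen node $h(\{\gamma_i:i<n\})$. Then refine this antichain, always choosing the admissible condition of least index. The resulting tree is a Borel function of the set $R\subset R_n$, and $s\mapsto r_s$ is a dense embedding of $\w^{<\w}$ into $R$.

Let $c_n$ be the branch along which the conditions $r_s$ belong to $G_{a_n}$. Then $c_n$ is Cohen generic over $V[G_{\partial n}]$, and the trivial condition of $P_{a_n}/G_{\partial n}$ allows every initial segment for it. For $|u|=n$, define the name for $c_u$ by transporting the name for $c_n$ along $\pi_{nu}$.

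A condition $p_k$ is in $G_{a_n}$ if and only if $p_k\in R$ and $r_{c_n\uhr(k+1)}\le p_k$. The set $R$ is in turn a Borel function of the reals $x_i$, $i<n$, and the sets $G_{a_v}\cap R_v$, $v\subsetneq n$. By induction on $n=|u|$, and using the maps $\pi_{nu}$, we conclude that $G_{a_u}\cap R_u$ is a Borel function of
$$G_{a_\emptyset}\cap R_\emptyset,\qquad x_u,\qquad(c_v)_{\emptyset\ne v\subset u}.$$
When $R_u$ is identified with $R_n$, this function depends only on $n$. The same is then true of the value of $\tau_u$. Since $a_\emptyset=M\cap\gamma_0$, this proves (c).

\begin{lemma}
The array $z$ formed by the $x_i$ and the $c_u$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Fix $i<\w_1$. The entries of $z\uhr i$ are $P_{M\cap\gamma_i}$-names by Lemma~\ref{system}. For finite $v\subset\w_1$ put $d_v=(M\cap\gamma_i)\cup a_v$, and let $z_v$ be the finite family of those entries of $z^i$ whose indices lie within $v$. We claim that for $v\subset v'$ the family $z_{v'}\setminus z_v$ is Cohen generic over $V[G_{d_v}]$, and that the trivial condition of the quotient allows every Cohen condition on it.

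To see this, enlarge $d_v$ in finitely many steps. First add the Cohen nodes $\gamma_j+1$ with $j\in v'\setminus(v\cup i)$. Then add the sets $a_u$ with $u\subset v'$, $u\not\subset v$ and $u\not\subset i$, in order of non-decreasing $|u|$. When $a_u$ is added, the closed set $d$ built so far satisfies $d\cap a_u=\partial u$, by Lemma~\ref{system}. By independence, $c_u$ is Cohen generic over $V[G_d]$, and each of its initial segments is allowed. This proves the claim.

Now work in $V[G_{M\cap\gamma_i}]$. Let $D\subset\IC^i$ be dense and let $p\in P_M/G_{M\cap\gamma_i}$. Choose $v$ with $p\in P_{d_v}$. By the claim for the pair $\emptyset\subset v$, there is a Cohen condition $e$ on $z_v$ such that $p$ allows all extensions of $e$ that concern only $z_v$. Take $e'\le e$ in $D$, and $v'\supset v$ such that $e'$ concerns only $z_{v'}$. By the claim for $v\subset v'$, the condition $p$ allows $e'$. So $z^i$ is forced to meet $D$.
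\end{proof}

Hence $M$, $(\gamma_i)_{i<\w_1}$ and $z$ define an interpolation node at $\nu$, and Proposition~\ref{key} is proved.
\end{proof}

We turn to the lower bound. All structures below have countable languages. An injective sequence $(a_\alpha)_{\alpha<\w_1}$ in a structure is {\em locally indiscernible} if there are points $x_\alpha$ of a separable metrizable space with the following property. For every formula $\psi$ and all $\alpha_1<\dots<\alpha_n$, there are neighborhoods $U_k$ of the points $x_{\alpha_k}$ such that
$$\psi(a_{\beta_1},\dots,a_{\beta_n})\leftrightarrow\psi(a_{\alpha_1},\dots,a_{\alpha_n})$$
whenever $\beta_1<\dots<\beta_n$ and $x_{\beta_k}\in U_k$ for all $k$. A cardinal $\kappa$ is {\em $\w_1$-J\'onsson} if every structure with universe $\kappa$ has a proper elementary substructure of order type $\w_1$.

\begin{proposition}\label{jonsson}
Suppose that $\kappa$ is the least infinite cardinal such that every structure of size $\kappa$ has a locally indiscernible sequence. Then $\kappa$ is $\w_1$-J\'onsson.
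\end{proposition}

\begin{proof}
First, $\kappa>\w_1$. Consider $\w_1$ with constants for the natural numbers and a function $e$ such that each $e(\cdot,\gamma)$ maps $\gamma$ injectively into $\w$. Suppose that it has a locally indiscernible sequence. Passing to a subsequence, we may assume that the $a_\alpha$ increase and that each neighborhood of each $x_\alpha$ contains $x_\beta$ for uncountably many $\beta$. Choose $\beta<\beta'<\beta''$ with $x_\beta,x_{\beta'}$ close to $x_0$ and $x_{\beta''}$ close to $x_1$. Then $e(a_\beta,a_{\beta''})=e(a_0,a_1)=e(a_{\beta'},a_{\beta''})$, a contradiction.

For each $\beta<\kappa$ fix a structure $\mathfrak B_\beta$ on $\beta$ without locally indiscernible sequences. We may take them all in one relational language. Given a structure on $\kappa$, expand it by the order, by relations that define $\mathfrak B_\beta$ uniformly in the parameter $\beta$, and by Skolem functions. Let $(a_\alpha)$ be locally indiscernible in the expansion, as witnessed by $(x_\alpha)$, and let $S$ be its Skolem hull. Since $S$ is uncountable and $\kappa>\w_1$, it suffices to show that $S\cap\beta$ is countable for every $\beta\in S$.

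Suppose not. Then one term $t$ takes uncountably many values below $\beta$. By the $\Delta$-system lemma we obtain distinct values $b_\xi=t(a_r,a_{v_\xi})<\beta$, $\xi<\w_1$. Here $r$ and the $v_\xi$ are finite subsets of $\w_1$, the $v_\xi$ have the same size, and $r<v_\xi<v_\eta$ for $\xi<\eta$. Enlarging $r$ and discarding countably many $\xi$, we may assume that $\beta$ is also a term in $a_r$. Then a statement about $b_{\xi_1},\dots,b_{\xi_n}$ in $\mathfrak B_\beta$, where $\xi_1<\dots<\xi_n$, is a statement about the tuple $(a_r,a_{v_{\xi_1}},\dots,a_{v_{\xi_n}})$, whose indices increase. So the tuples $x_{v_\xi}$ witness that $(b_\xi)_{\xi<\w_1}$ is locally indiscernible in $\mathfrak B_\beta$. This contradicts the choice of $\mathfrak B_\beta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

Let $\kappa$ be $\w_1$-Erd\H os. Let $\IS$ be the poset of all iterations that belong to $V_\kappa$, ordered by end-extension. It is ${<}\kappa$-closed and has size $\kappa$. So it preserves cardinals and adds no elements to $V_\kappa$; in particular, it does not affect the property $(*)$ of a node. The generic filter gives an iteration of length $\kappa$. By Lemma~\ref{regular} the corresponding poset $P_\kappa$ is ccc. It has size $\kappa$ and adds $\kappa$ Cohen reals, so it forces $\cc=\kappa$. We show that $\IS*\dot P_\kappa$ forces (2).

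It suffices to treat $X=2^\w$ and $Y=\w^\w$. Indeed, a non-empty perfect Polish space has a dense $G_\delta$-subset homeomorphic to $\w^\w$, and hence to a co-countable subset of $2^\w$. Removing countably many points from a dense Luzin set leaves it dense Luzin. Moreover, a non-empty Polish space $Y$ is a continuous image of $\w^\w$, and $f$ can be lifted along such a surjection.

Let $s\in\IS$ force that $\dot f$ is a $P_\kappa$-name for a function from $\bigcup_n(2^\w)^n$ to $\w^\w$. Let $w$ be a non-empty finite set of successor ordinals. The value of $\dot f$ at the tuple of Cohen reals added at the nodes of $w$ has a countable name, and such a name lies in $V_\kappa$. So in $V$ we can build a descending sequence of length $\kappa$ in $\IS$ below $s$ such that, for each $w$, some member forces this value to be given by a specific name $\tau_w$. Let $\ell_w$ be the length of that member. The union of the sequence is an iteration of length $\kappa$ in $V$. Apply Proposition~\ref{key} to it, and let $s'$ consist of its first $\nu$ steps followed by the interpolation node provided there. Then $s'\le s$, and by (a) and (b) the condition $s'$ forces that $f(x_u)=\tau_{w(u)}$ for all non-empty finite $u\subset\w_1$.

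Consider an extension by $\IS*\dot P_\kappa$ below $s'$. Let $H$ be the generic filter added at $\nu$, and put $W_0=V[G_{M\cap\gamma_0}]$. By Lemma~\ref{luzin}, $A=A_H$ is a dense Luzin set. Each Borel function $F_n$ from (c) is continuous on a dense $G_\delta$-set coded in $W_0$. By Lemma~\ref{phi}, the map $x\mapsto\hat x$ is continuous on $A^{(n)}$, and its values are Cohen generic over $W_0$. They therefore lie in that $G_\delta$-set. So $g(x)=F_n(\hat x)$ is continuous on $A^{(n)}$. For $u\in[Y_H]^n$ we have
$$g(x_u)=F_n\big(x_u,(c_v)_{\emptyset\ne v\subset u}\big)=\tau_{w(u)}=f(x_u).$$
Enumerating $Y_H$ in increasing order, we obtain the conclusion of (2) for $f$. The conditions $s'$ are dense below $s$, so (2) is forced.

\smallskip
To derive (3) from (2), take $Y=\IR^\w$. Let $f(x)$, for $x\in\IR^n$, list the $n!$ numbers $f_n(x\circ\pi)$, where $\pi$ runs over the permutations of $n$. If $g_\pi$ is the corresponding coordinate of $g$ on $A^{(n)}$, then the continuous functions $x\mapsto g_\pi(x\circ\pi^{-1})$ cover $f_n$ on $A$. The implication $(3)\Rightarrow(4)$ is trivial.

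\smallskip
Now assume (4), and consider any structure with universe $\IR$. For $x\in\IR^{(n)}$ code the type of $x$ by a point $\operatorname{tp}(x)$ of the Cantor set in $[0,1]$. Put $f_n(x)=2j_n(x)+\operatorname{tp}(x)$, with $j_n$ as in Example~\ref{sierp}. Take an uncountable set on which each $f_n$ is covered by $n!$ continuous functions, and shrink it to a set $B$ as in that example.

Fix $n$, and let $g_1,\dots,g_{n!}$ cover $f_n$ on $B$. For each $j\le n!$ the closed set $\bigcup_kg_k^{-1}[2j,2j+1]$ is dense in $B^{(n)}$, so it equals $B^{(n)}$. Thus at every point of $B^{(n)}$ each of these $n!$ intervals contains the value of exactly one $g_k$. By continuity, this $k$ is locally constant. Hence $f_n$ is continuous on the set of $\prec$-increasing tuples from $B$. This means that the increasing enumeration of $B$ is locally indiscernible. By Proposition~\ref{jonsson} there is an $\w_1$-J\'onsson cardinal $\kappa\le\cc$.

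If some inner model has a measurable cardinal, then it satisfies (1). Otherwise the core model $K$ exists, and we use the following theorem \cite{Mi}: if there is no inner model with a Woodin cardinal, $K$ exists, and $\delta$ is an uncountable regular cardinal, then every $\delta$-J\'onsson cardinal $\kappa$ satisfies $\kappa\to(\delta)^{<\w}_2$ in $K$. Since $\w_1^K\le\w_1$, statement (1) holds in $K$. This completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{free}]
Apply (2) to the function into $2^\w$ that records, for $x\in X^n$, which permutations of $x$ belong to which relations $R_k$ of arity $n$. Suppose that the resulting set $A$ is not free for $R=R_k$. By continuity there are disjoint non-empty open sets $U_1,\dots,U_n$ and a permutation $\pi$ such that $x\circ\pi\in R$ for every $x\in\prod_i(U_i\cap A)$ with increasing indices.

Fix $i\le n$. Choose points of $A$ with increasing indices in $U_1,\dots,U_{i-1}$. Next choose a countable dense subset $D$ of $U_i$ consisting of later points of $A$, and then still later points, with increasing indices, in $U_{i+1},\dots,U_n$. The resulting section of $R$ contains $D$. So $R$ has a somewhere dense section in every coordinate. For $i=n$ the section contains all but countably many points of $U_n\cap A$, so it is not meager. Both alternatives in the hypothesis fail, a contradiction.
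\end{proof}

\end{document}
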